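\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{The classical Bousso bound in higher derivative gravity\\ away from Killing horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the classical covariant entropy bound in effective theories of gravity with arbitrary higher derivative corrections, including non-minimal couplings to a scalar and a Maxwell field. The light-sheet is smooth and finite. It may have edges, and it need not be close to a Killing horizon. For hydrodynamic matter obeying the usual entropy conditions we show that $4\hbar G_N S_L\le\max\{\Delta S,\alpha^N\}$, where $\Delta S$ is the decrease of the Iyer-Wald-Wall entropy, $N$ is arbitrary, and the cutoff length $\alpha$ is small in units of the scale of the solution. At weak curvature the bound therefore holds with no error term once a single bit crosses the light-sheet. It extends to pencils of light rays whose width is a fixed multiple of the cutoff. We also give an exact solution showing that the dominant energy condition, under which an all-orders bound was previously proposed, is not sufficient for any local definition of gravitational entropy.
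\end{abstract}

\section{Introduction}\label{sec:intro}

Bekenstein's bound \cite{Bekenstein} limits the entropy of a weakly gravitating system in terms of its energy and size. Bousso \cite{Bousso} proposed a version that makes sense in strong gravitational fields, by counting the entropy that crosses a non-expanding null hypersurface. For such a light-sheet $L$, running from a cut $B$ to a cut $B'$, the generalized bound of \cite{FMW} reads $S_L\le[A(B)-A(B')]/4\hbar G_N$. In general relativity it follows from the Raychaudhuri equation and local conditions relating entropy to energy \cite{FMW,BFM,ST}.

Higher derivative terms change the relation between energy and focusing, and one expects the area to be replaced by a black hole entropy functional. This has been studied for $f(R)$ gravity and spherically symmetric Gauss-Bonnet gravity in \cite{MM}, and perturbatively in the Lovelock and quadratic curvature couplings in \cite{ZJ,Zhu}. The closest precursor of our work is by Bhattacharyya, Biswas and Kundu \cite{BBK}. They proposed the bound with the Iyer-Wald-Wall (IWW) entropy \cite{Wald,IW,Wall} for an arbitrary effective Lagrangian, and argued that it holds to all orders. Their argument concerns minimally coupled matter and light-sheets with closed cuts that differ from a Killing horizon by an amount $\epsilon\sim\alpha^2$. They left non-minimal couplings open.

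That argument also has a gap. It discards terms of order $\alpha^2\epsilon^2$ on the ground that the squares of the expansion and shear are of order $\epsilon^2$. But these squares can vanish while the discarded terms do not. We shall see that the proposed bound is in fact false under the assumptions of \cite{BBK}.

A related difficulty is known from the second law. Hollands, Kov\'acs and Reall \cite{HKR} overcame it at second order in perturbations, by correcting the IWW entropy and completing squares. Davies and Reall \cite{DR} added further corrections and obtained a second law at finite amplitude, which was extended to Einstein-Maxwell-scalar theories in \cite{Davies}. A second order law between arbitrary cuts appears in \cite{KTZ}. These results concern horizons that settle down and have no external matter source. They hold up to an additive error of the order of the neglected terms in the Lagrangian. The focusing theorem for general theories in \cite{Yan} is linearized, and its non-perturbative extension is listed there as a goal.

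We take a different route. We leave the IWW entropy unchanged and estimate the unwanted terms. All of them are bounded by derivatives of the shear, the expansion and the matter fluxes, and an interpolation inequality bounds those derivatives by the integrated focusing itself. The entropy-carrying matter needs a separate argument, because derivatives of its stress tensor transverse to $L$ also enter. We control these with the conservation law. The outcome is a bound with no expansion about a Killing horizon and, unless the light-sheet is almost empty, with no error term.

\subsection{Setup and statement of the result}\label{sec:setup}

We work in $D\ge4$ dimensions with the action $(16\pi G_N)^{-1}\int\sqrt{-g}\,\mathcal L$, where
\begin{equation}\label{lag}
\mathcal L=R-U(\phi)-\tfrac12(\nabla\phi)^2-\tfrac14F^2+\sum_{n=4}^{n_0}\alpha^{n-2}\mathcal L_n ,\qquad 0<\alpha\le1 .
\end{equation}
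Here $\mathcal L_n$ is any scalar polynomial in the curvature, $F_{\mu\nu}$, $\nabla_\mu\phi$ and their covariant derivatives, with coefficients smooth in $\phi$. It contains $n$ derivatives, where $F$ counts as one. The fields $\phi$ and $F$ may be omitted, in which case $U$ is a cosmological constant. There is also neutral matter with stress tensor $T_{\mu\nu}$. Writing $\tau_{\mu\nu}=8\pi G_NT_{\mu\nu}$, the field equations are
\begin{equation}\label{eom}
\begin{gathered}
G_{\mu\nu}-t_{\mu\nu}+\alpha^2\mathcal E_{\mu\nu}=\tau_{\mu\nu},\qquad
\Box\phi-U'+\alpha^2\mathcal E=0,\\
\nabla^\nu F_{\nu\mu}+\alpha^2\mathcal E_\mu=0,\qquad dF=0 .
\end{gathered}
\end{equation}
The tensor $t_{\mu\nu}$ is the two-derivative stress tensor of $\phi$ and $F$, times $8\pi G_N$. The $\mathcal E$'s come from the sum in \eqref{lag} and contain all non-minimal couplings. The Noether identity gives $\nabla^\mu\tau_{\mu\nu}=0$.

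Near the light-sheet we use Gaussian null coordinates,
\begin{equation}\label{gnc}
ds^2=2\,dv\,dr-r^2X\,dv^2+2r\,\omega_i\,dv\,dx^i+h_{ij}\,dx^idx^j .
\end{equation}
The light-sheet is $L=\{r=0,\ 0\le v\le1,\ x\in B\}$, and $B'$ is the cut $v=1$. The surface $B$ is compact, and either closed or with Lipschitz boundary. We abbreviate $\int_L=\int dv\,d^{D-2}x$ and $\int_B=\int d^{D-2}x$. If $s^\mu$ is the entropy current and $s=-s_v$, the entropy crossing $L$ is $S_L=\int_L\sqrt h\,s$.

The IWW construction, recalled in \S\ref{sec:review}, provides an entropy density $1+\alpha^2\mathcal J$ and a spatial current $\alpha^2\mathcal J^i$. With $K_{ij}=\frac12\partial_vh_{ij}$ and $\theta=h^{ij}K_{ij}$, the generalized expansion is
\begin{equation}\label{Theta}
\Theta=\theta+\alpha^2\mathcal Q,\qquad
\mathcal Q=\frac1{\sqrt h}\Big[\partial_v(\sqrt h\,\mathcal J)+\partial_i(\sqrt h\,\mathcal J^i)\Big].
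\end{equation}
Let $S_{IWW}$ be the integral of $\sqrt h\,(1+\alpha^2\mathcal J)$ over a cut. The geometric side of the bound is
\begin{equation}\label{DeltaS}
\Delta S=-\int_L\sqrt h\,\Theta=S_{IWW}(B)-S_{IWW}(B')-\alpha^2\int_0^1dv\oint_{\partial B}n_i\mathcal J^i .
\end{equation}
The last term is the flux of the entropy current through the edge. It is absent for closed cuts.

We make three kinds of assumption.

\medskip\noindent\textbf{(V) Validity of the effective theory.} Lengths are measured in units of the scale on which the solution varies. The coordinates \eqref{gnc} cover a collar $\mathcal U=\{0\le r\le r_0\}\times L$. In a fixed finite atlas of $B$, the eigenvalues of $h_{ij}$ lie in $[c_0^{-1},c_0]$. The derivatives of order $m$ of $X,\omega_i,h_{ij},\phi,F_{\mu\nu}$ are bounded on $\mathcal U$ by constants $c_m$ independent of $\alpha$.

\smallskip
This is the condition of \cite{HKR,DR}, imposed on the collar. It allows expansion and shear of order one.

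\medskip\noindent\textbf{(H) Hydrodynamic matter.} For some constant $\kappa$, all components obey $|T^{\mu\nu}|\le\kappa\,T^{rr}$ on $\mathcal U$.

\smallskip
On $L$ we have $T^{rr}=T_{vv}$, so (H) says that whatever matter is present actually flows across the light-sheet. For example, take a perfect fluid $T^{\mu\nu}=e\,[(1+w)u^\mu u^\nu+wg^{\mu\nu}]$ with $e\ge0$, $0\le w\le1$ and bounded $u^\mu$. For small $r_0$, the normalization of $u$ keeps $|u^r|$ away from zero, while $g^{rr}=O(r^2)$. Hence (H) holds. It also holds for mixtures of such fluids. No lower bound on the density and no equation of state are needed.

\medskip\noindent\textbf{(E) Entropy conditions.} For some $0\le\gamma\le1$,
\begin{equation}\label{ent}
4\hbar G_N\,\partial_vs\le\tau_{vv}+\gamma\,t_{vv}\quad\text{on }L,\qquad
4\hbar G_N\,s\le-\Theta\quad\text{on }B .
\end{equation}
Without $\phi$ and $F$ these are exactly the conditions of \cite{BBK}, which are adapted from \cite{BFM,ST}. The term with $\gamma$ allows the fields to carry entropy too. We do not need a sign for $\theta$.

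\medskip
Throughout, $C$, $c$ and $\alpha_0$ denote positive constants. They may depend on the functions in \eqref{lag}, on $B$, $r_0$, $\kappa$, finitely many $c_m$, and the parameters fixed in the statement at hand. They do not depend on $\alpha$, on $\hbar G_N$ or on the solution.

\begin{theorem}\label{thm:main}
Fix $\gamma<1$ and an integer $N\ge1$. There is an $\alpha_0$ such that, for $\alpha\le\alpha_0$, every solution satisfying (V), (H) and (E) obeys
\begin{equation}\label{main}
S_L\le\frac1{4\hbar G_N}\max\{\Delta S,\ \alpha^N\}.
\end{equation}
\end{theorem}

To read this result, restore the scale $\lambda$ of the solution, put $\ell_P^{D-2}=\hbar G_N$ and take $N=D-1$. The second alternative in \eqref{main} becomes $S_L\le\frac14(\alpha/\ell_P)^{D-2}\,\alpha/\lambda$. This is less than one bit for large $\lambda$. Thus $S_L\le\Delta S/4\hbar G_N$ holds exactly on every sufficiently weakly curved light-sheet that carries at least one bit.

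In \S\ref{sec:review} we review the focusing argument and isolate the term that needs an estimate. In \S\ref{sec:violation} we show that (H) cannot be replaced by the dominant energy condition. In \S\ref{sec:proof} we prove a quantitative bound for arbitrary matter and deduce Theorem~\ref{thm:main}. Narrow and long light-sheets are treated in \S\ref{sec:scales}, and \S\ref{sec:discussion} collects limitations and open questions.

\section{Review of the entropy current and the focusing argument}\label{sec:review}

A \emph{primitive} is a coordinate derivative, of any order, of $h_{ij},\omega_i,X,\phi$ or $F_{\mu\nu}$, evaluated at $r=0$. Its \emph{weight} is the number of $v$ labels minus the number of $r$ labels, counting both derivatives and indices of $F$. Its \emph{dimension} is the number of derivatives, plus $1$ for $\omega$ and $F$ and plus $2$ for $X$. A \emph{local expression} is a polynomial in the primitives of positive dimension, with coefficients smooth in $h_{ij}$ and $\phi$.

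The boost $(v,r)\to(\xi v,r/\xi)$ preserves the form \eqref{gnc}. Consider a coordinate derivative of a lower-index component of any tensor built covariantly from the fields. At $r=0$ it is a local expression, whose weight is again found by counting labels. If this weight is positive, every monomial contains a primitive of positive weight. Such primitives vanish on a bifurcate Killing horizon.

We use one published result about higher derivative theories. It is due to \cite{Wall,BDDKPR} for the metric and to \cite{BDK} for the Lagrangians \eqref{lag}. See also eq.~(9) of \cite{HKR}.

\medskip\noindent\textbf{Off-shell identity.} \emph{There are local expressions $\mathcal J$ and $\mathcal J^i$, of weights $0$ and $1$, such that at $r=0$
\begin{equation}\label{IWW}
\mathcal E_{vv}=-\partial_v\mathcal Q+\mathcal R ,
\end{equation}
where $\mathcal Q$ is given by \eqref{Theta} and every monomial of $\mathcal R$ contains at least two primitives of positive weight.}

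\medskip
This is an algebraic identity, valid on any null hypersurface. Taking homogeneous parts, $\mathcal L_n$ contributes terms of dimension $n-2$ to $\mathcal J,\mathcal J^i$ and of dimension $n$ to $\mathcal R$. One may add to $\mathcal J$ or $\mathcal J^i$ any terms of the right weight and dimension that are quadratic in positive weight primitives. Our results hold for every such choice. In particular they hold with or without the corrections of \cite{HKR,DR}. For metric theories they also hold for the choice in \cite{HKR} that makes $S_{IWW}$ independent of the affine parametrization.

On $L$ we have $R_{vv}=-\partial_v\theta-K_{ij}K^{ij}$ and $t_{vv}=\frac12(\partial_v\phi)^2+\frac12h^{ij}F_{vi}F_{vj}$. The $vv$ component of \eqref{eom} is therefore
\begin{equation}\label{ray}
\partial_v\Theta=-\tau_{vv}-K_{ij}K^{ij}-t_{vv}+\alpha^2\mathcal R .
\end{equation}
As in the proofs for general relativity, we integrate twice along the generators. Define
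\begin{equation}
W(v,x)=\int_v^1\sqrt{h(v',x)}\,dv',\qquad c\,(1-v)\le W\le C\,(1-v).
\end{equation}
For any function $f$ we have $\int_L\sqrt h\,f=\int_B(Wf)|_{v=0}+\int_LW\partial_vf$. Taking $f=s$ and using (E),
\begin{equation}\label{intE}
4\hbar G_NS_L\le-\int_B(W\Theta)|_{v=0}+\int_LW\,(\tau_{vv}+\gamma t_{vv}).
\end{equation}
This integrated inequality is the only consequence of (E) that we use. Taking $f=\Theta$, using \eqref{ray} and adding,
\begin{equation}\label{master}
4\hbar G_NS_L\le\Delta S-(1-\gamma)\,\mathcal F+\alpha^2\int_LW\mathcal R,
\qquad \mathcal F\equiv\int_LW\,\big(K_{ij}K^{ij}+t_{vv}\big)\ge0 .
\end{equation}
In Einstein's theory $\mathcal R$ is absent and the bound follows. In general we must compare $\alpha^2\int_LW\mathcal R$ with $\mathcal F$.

\section{Violation of the bound for general matter}\label{sec:violation}

We first show that the comparison can fail, even when $\mathcal R$ is of second order in a small perturbation.

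\begin{proposition}\label{prop:counter}
Let $D=4$ and $\mathcal L=R+\alpha^4\nabla_\mu R\nabla^\mu R$. For every $\alpha$ and every $0<\epsilon\le1$ there is a solution with the following properties. It satisfies (V), (E) and the dominant energy condition. Its light-sheet has $\theta=0$ and is an $O(\epsilon)$ perturbation of a Killing horizon. It has $\Delta S=0$, while $4\hbar G_NS_L=c\,\alpha^4\epsilon^2>0$.
\end{proposition}

\begin{proof}
Let $\chi(v)$ be a nonzero smooth function supported inside $(0,1)$, with $0\le\chi\le1$. Take
\begin{equation}
ds^2=2\,dv\,dr-r^2X(v)\,dv^2+d\Omega_2^2,\qquad X=1-\epsilon\chi(v).
\end{equation}
For $\epsilon=0$ this is $AdS_2\times S^2$, and $r=0$ is a Killing horizon. The $(v,r)$ factor has scalar curvature $-2X$. With $a,b\in\{v,r\}$, it follows that
\[
G_{ab}=-g_{ab},\qquad G_{ij}=Xh_{ij},\qquad R=2\epsilon\chi(v).
\]
The field equation is
\[
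\tau_{\mu\nu}=G_{\mu\nu}+\alpha^4\Big[\nabla_\mu R\nabla_\nu R-\tfrac12g_{\mu\nu}(\nabla R)^2-2\big(R_{\mu\nu}+g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu\big)\Box R\Big].
\]
Since $g^{vv}=0$, $g^{vr}=1$ and $\sqrt{-g}$ is independent of $r$, both $(\nabla R)^2$ and $\Box R$ vanish identically. The equation is thus solved exactly by
\begin{equation}
\tau_{\mu\nu}=G_{\mu\nu}+4\alpha^4\epsilon^2\chi'^2\,\nabla_\mu v\nabla_\nu v .
\end{equation}
The first term has energy density $1$ and principal pressures $(-1,X,X)$, with $0\le X\le1$. The second is null dust of non-negative density. Each obeys the dominant energy condition, and so does their sum.

On $L$ we have $K_{ij}=0$ and $\tau_{vv}=4\alpha^4\epsilon^2\chi'^2$. Near $v=0$ and near $v=1$ the metric is the same $AdS_2\times S^2$. Hence $\Theta=0$ on $B$ and $\Delta S=0$. Fix any $0<\zeta\le1$ and take the conserved, future directed current $-s(v)\,\partial_r$ with
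\[
4\hbar G_N\,s(v)=\zeta\int_0^v\tau_{vv}\,dv' .
\]
It satisfies (E), and $4\hbar G_NS_L=16\pi\zeta\,\alpha^4\epsilon^2\int_0^1(1-v)\chi'^2\,dv$.
\end{proof}

For $\epsilon=\alpha^2$ this solution lies in the regime of \cite{BBK}, so the all-orders claim made there does not hold. If a four-derivative term is wanted, one can add the topological Gauss-Bonnet term. No other local entropy can repair the bound, because the geometries near $B$ and $B'$ are identical. Nor does it help to strengthen the gradient condition by a constant factor, since $\zeta$ is arbitrary.

The cause is that $\tau_{ij}$ changes by $O(\epsilon)$ along the generators while almost no energy crosses them. Condition (H) excludes this behaviour.

\section{Control of the higher derivative terms and proof of the bound}\label{sec:proof}

Let $Y=(K_{ij},\partial_v\phi,F_{vi})$. We call $\partial_v$ and $\partial_i$ tangential derivatives, and define the following suprema over $L$:
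\begin{itemize}
\item $\|Y\|_m$, of the tangential derivatives of $Y$ of order at most $m$;
\item $P_m$, of the positive weight primitives of dimension at most $m$;
\item $\mathcal T_m$, of the positive weight derivatives of $\tau_{\mu\nu}$ of order at most $m$, including $r$ derivatives.
\end{itemize}
Also put $\epsilon_M=P_M+\|\tau\|_{C^M(\mathcal U)}$. By (V) and \eqref{eom}, $\epsilon_M\le C$. We do not assume that it is small.

\begin{theorem}\label{thm:quant}
Fix $N\ge1$ and $0<\eta\le1$. There are $M$ and $C$ such that every solution satisfying (V) and (E) obeys
\begin{equation}\label{quant}
4\hbar G_NS_L\le\Delta S-\big(1-\gamma-C\alpha^{2-\eta}\big)\mathcal F+C\alpha^N\epsilon_M^2+C\alpha^2\mathcal T_M^2 .
\end{equation}
If (H) also holds, the last term can be dropped.
\end{theorem}

The first statement needs no energy condition. By Proposition~\ref{prop:counter}, its last term cannot be omitted in general.

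\subsection{Reduction to data on the light-sheet}

The next lemma is a version with sources of the elimination procedure in \cite{HKR,Davies}. A linearized form appears in \cite{KTZ}.

\begin{lemma}\label{lem:reduce}
For every $m$ there is an $m'\ge n_0$ such that
\begin{equation}\label{reduce}
P_m\le C\big(\|Y\|_{m'}+\mathcal T_{m'}+\alpha^2P_{m'}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ stand for any component of $G_{\mu\nu}-t_{\mu\nu}$, $\Box\phi-U'$, $\nabla^\nu F_{\nu\mu}$ or $dF$. In the ring of local expressions, let $\mathcal I$ be the ideal generated by $Y$, its tangential derivatives, and all positive weight derivatives (of order $\ge0$) of the $Z$'s. It is closed under tangential differentiation. We claim that it contains every primitive of positive weight.

We use induction on the dimension $d$. For $d=1$ these primitives are the components of $Y$. Suppose the claim holds below dimension $d$. Then $\mathcal I$ contains every positive weight monomial whose factors all have dimension less than $d$. It also contains every positive weight primitive of dimension $d$ that carries a derivative $\partial_i$.

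Now take a positive weight derivative of order $d-2$ of some $Z$. Modulo $\mathcal I$, only the terms linear in a primitive of dimension $d$ with no $\partial_i$ remain. These are read off by linearizing about the constant metric $2\,dv\,dr+h_{ij}dx^idx^j$, with $h_{ij}$ frozen at the point in question. Trace reversal with this metric preserves weight, so we may use the Ricci tensor in place of the Einstein tensor. Omitting terms with $\partial_i$, the linearized expressions are
\begin{equation}\label{principal}
\begin{aligned}
R_{ij}&\simeq-\partial_v\partial_rh_{ij}, &
R_{vi}&\simeq-\tfrac12\partial_v\partial_r(r\omega_i),\\
R_{vr}&\simeq-\tfrac12\partial_r^2(r^2X)-\tfrac12h^{ij}\partial_v\partial_rh_{ij},\quad &
\Box\phi&\simeq2\partial_v\partial_r\phi,\\
\nabla^\nu F_{\nu v}&\simeq-\partial_vF_{vr}, &
\nabla^\nu F_{\nu i}&\simeq\partial_vF_{ri}+\partial_rF_{vi},\\
(dF)_{vij}&\simeq\partial_vF_{ij}, &
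(dF)_{vri}&\simeq\partial_vF_{ri}-\partial_rF_{vi}.
\end{aligned}
\end{equation}
This system can be solved for
\[
\partial_v\partial_rh_{ij},\quad \partial_v\partial_r(r\omega_i),\quad \partial_r^2(r^2X),\quad \partial_v\partial_r\phi,\quad
\partial_vF_{vr},\quad \partial_vF_{ij},\quad \partial_vF_{ri},\quad \partial_rF_{vi}.
\]
Apply $\partial_v^p\partial_r^q$ with positive total weight and set $r=0$. We obtain a nonzero multiple of every positive weight primitive without $\partial_i$, except for $\partial_v^ph_{ij}$, $\partial_v^p\phi$ and $\partial_v^pF_{vi}$. The exceptions are tangential derivatives of $Y$. This proves the claim.

Each primitive counted in $P_m$ is thus a finite combination of generators of $\mathcal I$, with coefficients bounded by (V). By \eqref{eom}, a positive weight derivative of $Z$ is a sum of at most two terms. One is the corresponding derivative of $\tau_{\mu\nu}$. The other is $\alpha^2$ times a local expression of positive weight, and is bounded by $C\alpha^2P_{m'}$ for large enough $m'$.
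\end{proof}

\subsection{Bounding derivatives by the integrated focusing}

We need a standard interpolation estimate of Gagliardo-Nirenberg type \cite{Nirenberg}. The following local form is convenient at edges and at $v=1$, where $W$ vanishes.

\begin{lemma}\label{lem:interp}
Let $\Omega$ be a Euclidean ball of radius $c\rho$ lying within distance $\rho/c$ of a point $y$. Let $f$ be smooth on the convex hull of $y$ and $\Omega$. For multi-indices with $|\beta|<M$,
\begin{equation}
|\partial^\beta f(y)|\le C\rho^{-|\beta|}\Big(\langle|f|\rangle_\Omega+\rho^M\|f\|_{C^M}\Big),
\end{equation}
where $\langle\cdot\rangle_\Omega$ is the average over $\Omega$. The constant depends only on $c$, $M$ and the number of variables.
\end{lemma}

\begin{proof}
Let $\Pi$ be the Taylor polynomial of $f$ at $y$, of degree $M-1$. On $\Omega$ we have $|f-\Pi|\le C\rho^M\|f\|_{C^M}$. Rescale so that $\rho=1$. The average $\langle|\Pi|\rangle_\Omega$ is a norm on a finite dimensional space of polynomials, so it bounds all coefficients of $\Pi$. The bound is uniform because the centre of $\Omega$ ranges over a compact set. Scaling back gives $\rho^{|\beta|}|\partial^\beta\Pi(y)|\le C\langle|\Pi|\rangle_\Omega$.
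\end{proof}

The set $L$ has the interior cone property. So for every $y\in L$ and every $\rho$ below some fixed $\rho_0\le1$, there is a coordinate ball $\Omega$ as in the lemma whose convex hull with $y$ lies in $L$. After halving its radius we may assume $1-v\ge c\rho$ on $\Omega$. Its volume is of order $\rho^{D-1}$, and $|Y|^2\le C(K_{ij}K^{ij}+t_{vv})$. Therefore $\langle|Y|^2\rangle_\Omega\le C\rho^{-D}\mathcal F$. Since $\|Y\|_{M-1}\le P_M$, Lemma~\ref{lem:interp} gives
\[
\|Y\|_m\le C\big(\rho^{-m-D/2}\mathcal F^{1/2}+\rho^{M-1-m}\epsilon_M\big),\qquad m<M-1 .
\]
Given $m$, $N$ and $\eta>0$, choose $\rho=\rho_0\,\alpha^{\eta/(m+D/2)}$ and then take $M$ large. We obtain
\begin{equation}\label{Yest}
\|Y\|_m\le C\big(\alpha^{-\eta}\mathcal F^{1/2}+\alpha^N\epsilon_M\big).
\end{equation}
Any number of derivatives thus costs only an arbitrarily small power of $\alpha$.

\subsection{Hydrodynamic matter}

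The quantity $\mathcal T_m$ contains derivatives off the light-sheet. To bound them we use an energy estimate of the kind behind the conservation theorem of \cite[\S4.3]{HE}.

\begin{lemma}\label{lem:matter}
Assume (V) and (H). For every $m\ge1$, $N$ and $\eta>0$ there is an $M$ such that
\begin{equation}\label{Test}
\mathcal T_m\le C\Big(\alpha^{-\eta}\big(\|Y\|_1+\alpha^2P_{n_0}\big)+\alpha^N\epsilon_M\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\psi=\sqrt h\,\tau^{rr}\ge0$ and $j^a=\sqrt h\,\tau^{ar}$, where $a$ now runs over $(v,x^i)$. Since $\sqrt{-g}=\sqrt h$, conservation reads
\[
\partial_r\psi+\partial_aj^a=-\sqrt h\,\Gamma^r_{\mu\nu}\tau^{\mu\nu}.
\]
By (V) and (H), the right side is at most $C\psi$, and $|j|\le\kappa'\psi$ with $\kappa'=\kappa\sqrt{D-1}$.

Fix $y\in L$ and a ball $\Omega\subset L$ of radius $c\rho$ as above. Let $\Omega_r$ be the concentric ball of radius $c\rho-\kappa'r$ at height $r$. Consider $0\le r\le c\rho/2\kappa'$, decreasing $\rho_0$ if necessary so that this range lies in the collar. Then
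\[
\frac{d}{dr}\int_{\Omega_r}\psi\le C\int_{\Omega_r}\psi-\oint_{\partial\Omega_r}\big(\kappa'\psi+n\cdot j\big)\le C\int_{\Omega_r}\psi .
\]
Hence $\int_{\Omega_r}\psi\le C\rho^{D-1}\sup_L\tau_{vv}$. The union of these $\Omega_r$ contains a $D$ dimensional ball of radius $c'\rho$. By (H), the average of every $|\tau^{\mu\nu}|$ over that ball is at most $C\sup_L\tau_{vv}$. The convex hull of the ball and $y$ lies in $\mathcal U$. We may therefore apply Lemma~\ref{lem:interp} in $D$ variables and lower the indices, which gives
\[
\mathcal T_m\le C\Big(\rho^{-m}\sup_L\tau_{vv}+\rho^{M-m}\epsilon_M\Big).
\]
The $vv$ equation, $\tau_{vv}=-\partial_v\theta-K_{ij}K^{ij}-t_{vv}+\alpha^2\mathcal E_{vv}$, shows that
\[
\sup_L\tau_{vv}\le C\big(\|Y\|_1+\alpha^2P_{n_0}\big).
\]
Finally take $\rho=\rho_0\,\alpha^{\eta/m}$ and $M\ge m(1+N/\eta)$.
\end{proof}

The estimate is linear in $Y$. For this reason the coefficient of $\tau_{vv}$ in (E) needs no safety margin.

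\subsection{Proof of the bound}

\begin{proposition}\label{prop:key}
Assume (V). For every $m$, $N$ and $0<\eta\le1$ there is an $M$ such that
\begin{equation}\label{key}
P_m\le C\big(\alpha^{-\eta}\mathcal F^{1/2}+\alpha^N\epsilon_M+\mathcal T_M\big).
\end{equation}
If (H) holds, the term $\mathcal T_M$ can be dropped.
\end{proposition}

\begin{proof}
Apply \eqref{reduce} to its own last term, and repeat $N$ times. For some $m''$ this gives
\[
P_m\le C\big(\|Y\|_{m''}+\mathcal T_{m''}+\alpha^{2N}P_{m''}\big).
\]
Inserting \eqref{Yest} and taking $M\ge m''$ proves \eqref{key}.

Under (H), first insert \eqref{Test}, with $\eta/2$ in place of $\eta$, into \eqref{reduce}. As $\alpha^{2-\eta/2}\le\alpha$, we get
\[
P_m\le C\big(\alpha^{-\eta/2}\|Y\|_{m'}+\alpha^N\epsilon_M+\alpha P_{m'}\big).
\]
Iterate this $N$ times, and let $M$ exceed the finitely many orders that occur. The result is $P_m\le C(\alpha^{-\eta/2}\|Y\|_{m''}+\alpha^N\epsilon_M)$. Now use \eqref{Yest} with $\eta/2$ and $N+1$.
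\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
By the off-shell identity and (V), $|\mathcal R|\le CP_{n_0}^2$. Proposition~\ref{prop:key}, with $\eta/2$, gives
\[
\alpha^2\int_LW|\mathcal R|\le C\big(\alpha^{2-\eta}\mathcal F+\alpha^N\epsilon_M^2+\alpha^2\mathcal T_M^2\big),
\]
and the last term is absent under (H). Substitute this into \eqref{master}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $4\hbar G_NS_L>\alpha^N$, since otherwise there is nothing to prove. On shell, $\Theta$, $t_{vv}$ and $\tau_{vv}$ are local expressions of positive weight and dimension at most $n_0$. Hence \eqref{intE} and Proposition~\ref{prop:key} give
\[
\alpha^N<4\hbar G_NS_L\le CP_{n_0}\le C\big(\alpha^{-1}\mathcal F^{1/2}+\alpha^{N+1}\big).
\]
For small $\alpha$ this forces $\mathcal F\ge c\,\alpha^{2N+2}$. Now apply Theorem~\ref{thm:quant} with $\eta=1$ and exponent $2N+3$. For small $\alpha$,
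\[
4\hbar G_NS_L-\Delta S\le-\tfrac12(1-\gamma)\mathcal F+C\alpha^{2N+3}<0 .\qedhere
\]
\end{proof}

Theorem~\ref{thm:quant} also gives the exact inequality for arbitrarily weak perturbations. Under (H), with $\gamma<1$ fixed and $\alpha$ small, it suffices that $\mathcal F\ge\alpha^{N-1}\epsilon_M^2$. This condition is homogeneous in the amplitude, so no relation such as $\epsilon\sim\alpha^2$ is required.

We have treated the truncated theory \eqref{lag} as exact. Suppose instead that \eqref{eom} holds up to residuals that are $O(\alpha^{N_0})$ together with their derivatives. Then \eqref{ray}, \eqref{reduce} and the conservation law each acquire a term $O(\alpha^{N_0})$, and \eqref{key} acquires a term $O(\alpha^{N_0-\eta})$. The net effect on \eqref{quant} is an additional $C\alpha^{N_0}$, which is the accuracy of the theory itself.

\section{Narrow and long light-sheets}\label{sec:scales}

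In general relativity the bound holds generator by generator. This is not to be expected here, since pointwise focusing fails in Gauss-Bonnet gravity for $D\ge5$ \cite{FKM}. Leichenauer \cite{Leichenauer} argued that the failure disappears on smearing over the cutoff length, and the smearing scale for quadratic gravity was examined in \cite{Kanai}. For the classical bound we can prove a statement of this kind in every theory \eqref{lag}.

\begin{theorem}\label{thm:pencil}
Assume (V) and (H), and fix $\gamma<1$ and $N$. Let $L'\subset L$ be the pencil $0\le v\le b$, $x\in x_0+a[0,1]^{D-2}$, where $0<a\le b\le1$. Suppose (E) holds on $L'$. There is an $\alpha_0$, independent of $x_0$, $a$ and $b$, such that $a\ge\alpha/\alpha_0$ implies
\begin{equation}
S_{L'}\le\frac1{4\hbar G_N}\max\big\{\Delta S_{L'},\ a^{D-2}(\alpha/a)^N\big\}.
\end{equation}
\end{theorem}

\begin{proof}
Combine a dilatation with a boost:
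\[
x=x_0+a\tilde x,\qquad v=b\tilde v,\qquad r=(a^2/b)\,\tilde r,\qquad g=a^2\tilde g,\qquad F=a\tilde F .
\]
The metric $\tilde g$ has the form \eqref{gnc}, with $\tilde h_{ij}=h_{ij}$, $\tilde\omega_i=a\omega_i$ and $\tilde X=a^2X$. The new fields solve \eqref{eom} with $\tilde\alpha=\alpha/a$, $\tilde U=a^2U$ and the same covariant tensor $\tau_{\mu\nu}$.

Put $(\lambda_v,\lambda_i,\lambda_r)=(b,a,a^2/b)$. Each derivative $\partial_\mu$ is multiplied by $\lambda_\mu\le1$, and each component $F_{\mu\nu}$ by $\lambda_\mu\lambda_\nu/a\le1$. So (V) holds with the same constants. The component $\tau^{\mu\nu}$ is multiplied by $a^4/\lambda_\mu\lambda_\nu$. As $\lambda_r$ is the smallest of the three factors, (H) holds with the same $\kappa$.

A primitive of dimension $d$ and weight $k$ is multiplied by $a^{d-k}b^k$. Hence $\tilde\Theta=b\,\Theta$ and $\Delta\tilde S=a^{2-D}\Delta S_{L'}$. Set $\tilde G_N=a^{2-D}G_N$ and $\tilde s=a^{D-2}b\,s$. Then (E) and the total matter entropy are unchanged.

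The constants in Theorem~\ref{thm:main} depend on $U$ only through upper bounds on its derivatives, and $\tilde U$ obeys the same bounds. Apply that theorem to the rescaled solution, with $B$ the unit cube, and multiply by $a^{D-2}$.
\end{proof}

For $N=D-1$ the second alternative reads $S_{L'}\le\frac14(\alpha/\ell_P)^{D-2}\,\alpha/a$. At fixed $\alpha/\ell_P$, the exact bound thus holds on every such pencil that carries one bit and is wider than a fixed multiple of the cutoff.

The restriction to unit affine length can also be lifted. Let $0\le v\le b$ with $b$ a positive integer, and let (V) hold uniformly in $v$. On the slab $j\le v\le j+1$ we have
\[
c\,(b-j)(j+1-v)\le W\le C\,(b-j).
\]
Apply Proposition~\ref{prop:key} to each slab, square, multiply by $b-j$ and sum over $j$. The focusing terms add up to at most $C\alpha^{-\eta}\mathcal F$. So Theorem~\ref{thm:quant} holds with $C$ independent of $b$, provided its last two terms are multiplied by $b^2$.

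\section{Discussion and future directions}\label{sec:discussion}

The IWW entropy is constructed from linearized perturbations of a Killing horizon. We have shown that this linear information is enough for a Bousso bound at finite amplitude. The remaining terms are quadratic in quantities that the integrated focusing controls, so they never need to be computed or rearranged. Since they are not integrated by parts, neither the ends nor the edges of the light-sheet cause any difficulty.

Non-minimal couplings to $\phi$ and $F$ are included on the same footing. Their linear part enters $\Theta$, and the entropy condition involves only the two-derivative flux $t_{vv}$. The question raised in \cite{BBK}, whether the redefined stress tensor is conserved, does not have to be settled, because conservation of $t_{\mu\nu}$ is never used. The price is a margin in the field contribution, which by \eqref{quant} can be as small as $1-\gamma\sim\alpha^{2-\eta}$.

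The result has several limitations. The entropy conditions (E) are assumptions about the matter, as in earlier classical proofs. Condition (V) excludes caustics, and excludes cuts with structure below the cutoff. An obstruction to local entropy laws on arbitrary cuts has been reported for five-dimensional Gauss-Bonnet gravity \cite{SM}, and we make no claim about such cuts. The threshold $\alpha_0$ depends on bounds for many derivatives of the solution, and we have not tried to make it explicit. We also do not know whether the alternative $\alpha^N$ in \eqref{main} is really needed for hydrodynamic matter.

It would be useful to find the weakest condition on the matter that removes $\mathcal T_M$ from \eqref{quant}. Our results place it between the dominant energy condition and (H), and collisionless matter streaming almost parallel to the generators is a natural test case. A semiclassical extension is a separate problem. The proof uses (E) only through \eqref{intE}, which makes sense without a local entropy current, but Lemma~\ref{lem:matter} relies on pointwise positivity and would have to be replaced.

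\end{document}
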